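\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\begin{document}
\begin{center}
\LARGE{\textsf{Compact anisotropic spheres with an isotropic limit:\\ the exactly solvable density profiles}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}

Exact anisotropic spheres with prescribed energy density are obtained in which the anisotropy can be switched off without changing the density. The regular profiles form a four-parameter family, and each is integrated by one quadrature at every central density. We also determine all rational mass functions for which the perfect fluid equations have a closed form solution at every central density. They are a fractional linear family, which contains the Schwarzschild, Tolman VII and Vaidya--Tikekar profiles, and one new infinite sequence. The first member of the sequence is $\mu=\mu_0(1-r^2/R^2)(1+r^2/R^2)^{-4}$. It gives a regular, causal gaseous star for all $M/R\le 1/4$, and anisotropic stars up to $2M/R=16/27$. For the density $j/r^2+k+\ell r^2$ of Chaisi and Maharaj (\emph{Gen. Rel. Grav.}, \textbf{37}, 1177, 2005), with $0\le j<1$, a closed form isotropic limit exists if and only if $j\ell=0$.

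\textbf{Keywords}: anisotropic relativistic stars; exact solutions; isotropic limit

\section{Introduction}

Static spheres with unequal radial and tangential pressures are widely used as models of dense stars, and they are often constructed by prescribing the energy density. Maharaj and Maartens \cite{MM} took a constant density, and Gokhroo and Mehra \cite{GM} a quadratic one. Chaisi and Maharaj \cite{CM} extended both models to
\begin{equation}
\mu=\frac{j}{r^2}+k+\ell r^2. \label{CMdensity}
\end{equation}
In these papers the radial pressure is prescribed as well, so the anisotropy cannot be controlled. Chaisi and Maharaj point out that their spheres have no isotropic limit and that a different method would be needed to obtain one.

An isotropic limit requires the perfect fluid equations to be solved for the given density. The general algorithms of Fodor \cite{Fodor} and Lake \cite{Lake} do not do this, since the density is part of their output. Few profiles are known to be solvable at every central density. The standard ones are the constant density, the quadratic density of Tolman VII \cite{Tolman}, the density $j/r^2+k$, and the profile of Buchdahl \cite{Buchdahl} and of Vaidya and Tikekar \cite{VT,MPD}. These have anisotropic extensions \cite{DG,RH,TSM}. Other profiles, such as the quartic density of Jiang and Yagi \cite{JY}, have been treated by approximation, by numerical integration \cite{PHS} or by series \cite{Luz}.

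Our objective is to enlarge this list and to prove that, among rational mass functions, the enlarged list is complete. The field equations are given in section \ref{sec:model}. In section \ref{sec:general} we integrate them for a family of densities, with a free anisotropy parameter (Theorem \ref{thm:sol}). Known and new special cases are identified in section \ref{sec:special}. In section \ref{sec:class} we settle the question of an isotropic limit for \eqref{CMdensity} (Proposition \ref{prop:CM}) and classify the solvable rational profiles (Theorem \ref{thm:class}). The physical acceptability of the new stars is proved in section \ref{sec:phys}. Masses and redshifts are discussed in section \ref{sec:disc}.

\section{The anisotropic model\label{sec:model}}

We use units with $8\pi G=1$ and unit speed of light, and take
\[
ds^2=-y^2dt^2+Z^{-1}dr^2+r^2(d\vartheta^2+\sin^2\vartheta\,d\phi^2),\qquad
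T^a{}_b=\mathrm{diag}(-\mu,p_r,p_\perp,p_\perp).
\]
Following Buchdahl \cite{Buchdahl} we put $x=r^2$. Dots denote $d/dx$ and primes denote $d/dr$. The mass function $m$ is written as
\begin{equation}
Z=1-\frac{2m}{r}=1-\varepsilon x\,h(x). \label{Z}
\end{equation}
The \emph{profile} $h$ fixes the shape of the density. The \emph{amplitude} $\varepsilon$ fixes its size, and is proportional to the central density when that is finite. With $\Delta=p_\perp-p_r$, the Einstein equations are
\begin{subequations}
\begin{align}
\mu&=\varepsilon(3h+2x\dot h), \label{mu}\\
p_r&=4Z\,\frac{\dot y}{y}-\varepsilon h, \label{pr}\\
0&=4Z\ddot y+2\dot Z\dot y-\Big(\varepsilon\dot h+\frac{\Delta}{x}\Big)y. \label{master}
\end{align}
\end{subequations}
They imply the conservation equation
\begin{equation}
\dot p_r=-A(x,p_r)+\frac{\Delta}{x},\qquad A(x,p)=\frac{(\mu+p)(\varepsilon h+p)}{4Z}. \label{TOV}
\end{equation}
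The interior matches the Schwarzschild exterior of mass $M=m(R)$ at $x=X=R^2$ if $p_r(X)=0$ and $y(X)^2=Z(X)$.

\section{General solution to the field equations\label{sec:general}}

We use the classical Liouville substitution
\[
y=\sqrt F\,w(\xi),\qquad \xi=\int_X^x\frac{dx}{F\sqrt Z}.
\]
It turns \eqref{master} into
\begin{equation}
4w_{\xi\xi}+\Big(J-\frac{F^2\Delta}{x}\Big)w=0,\qquad
J=Z(2F\ddot F-\dot F^2)+\dot ZF\dot F-\varepsilon\dot hF^2. \label{J}
\end{equation}
We want $J$ to be constant for every amplitude. Take
\[
F=f_0+f_1x+f_2x^2,\qquad \kappa=2F\ddot F-\dot F^2=4f_0f_2-f_1^2.
\]
Then \eqref{Z} gives $J=\kappa-\varepsilon c$, where
\begin{equation}
c=F(F+x\dot F)\dot h+(F\dot F+\kappa x)h. \label{c}
\end{equation}
Since $\dot F(F+x\dot F)+\kappa x=F(\dot F+2x\ddot F)$ and $\dot F^2+\kappa=2F\ddot F$, we find
\[
\dot c=F\big[(F+x\dot F)\ddot h+(4\dot F+3x\ddot F)\dot h+3\ddot Fh\big].
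\]
So $c$ is constant exactly when the profile satisfies the linear equation
\begin{equation}
G\ddot h+(4f_1+14f_2x)\dot h+6f_2h=0,\qquad G=f_0+2f_1x+3f_2x^2. \label{profile}
\end{equation}
If also $\Delta=\alpha x/F^2$ with $\alpha$ constant, then \eqref{J} has constant coefficients. The matching conditions fix the two constants of integration, and we obtain the following result.

\begin{theorem}\label{thm:sol}
Let $h$ satisfy \eqref{profile}. For arbitrary constants $\varepsilon$ and $\alpha$ put
\[
\omega^2=\frac{\kappa-\varepsilon c-\alpha}{4},\qquad
\beta=\frac{\varepsilon hF-2Z\dot F}{4\sqrt Z}\bigg|_{x=X},\qquad
w=\cos\omega\xi+\frac{\beta}{\omega}\sin\omega\xi,
\]
with $w=1+\beta\xi$ if $\omega=0$. Then \eqref{Z}, \eqref{mu} and
\begin{subequations}\label{sol}
\begin{align}
y^2&=\frac{Z(X)}{F(X)}\,Fw^2,\\
p_r&=\frac{2Z\dot F}{F}+\frac{4\sqrt Z}{F}\,\frac{w_\xi}{w}-\varepsilon h, \label{solp}\\
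p_\perp&=p_r+\frac{\alpha x}{F^2}
\end{align}
\end{subequations}
solve the Einstein equations on any interval ending at $X$ on which $h$ is smooth and $F,Z,w>0$. The solution matches the Schwarzschild exterior at $X$. The density does not depend on $\alpha$, and $\alpha=0$ is a perfect fluid.
\end{theorem}

If $f_0>0$, then $x=0$ is an ordinary point of \eqref{profile}. The density is then analytic at the centre, and $\Delta$ vanishes there.

\section{Special cases\label{sec:special}}

When $f_2=0$, equation \eqref{profile} says that $(f_0+2f_1x)h$ is linear in $x$. This gives Solutions I--III, for which we claim no novelty. Here $h_0$, $h_1$ and $b$ are constants.

\medskip
\textit{Solution I:} $F=1$

We have $h=h_0+h_1x$, which is the density \eqref{CMdensity} with $j=0$. The isotropic limit is Tolman VII, or the interior Schwarzschild solution if $h_1=0$. For anisotropic versions see \cite{RH}.

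\medskip
\textit{Solution II:} $F=x$

We have $h=h_0+h_1/x$, which is \eqref{CMdensity} with $\ell=0$. The isotropic limit is due to Kuchowicz (see \cite{DL}). Anisotropic versions were studied by Dev and Gleiser \cite{DG}.

\medskip
\textit{Solution III:} $F=2+bx$

We have $h=h_0+h_1/(1+bx)$. This contains the densities of Tolman IV \cite{Tolman}, Buchdahl \cite{Buchdahl}, Vaidya and Tikekar \cite{VT}, and Finch and Skea \cite{FS}. For $h_0=\alpha=0$ the general solution was found by Mukherjee, Paul and Dadhich \cite{MPD}.

\medskip
\textit{Solution IV:} $f_2\ne0$

Now \eqref{profile} is a hypergeometric equation whenever $G$ has distinct zeros. With $f_0=1$, the densities depend on the four parameters $f_1$, $f_2$, $\varepsilon h(0)$ and $\varepsilon\dot h(0)$. At the centre, \eqref{profile} and its derivative give
\[
\ddot h+4f_1\dot h+6f_2h=0,\qquad \dddot h+6f_1\ddot h+20f_2\dot h=0.
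\]
These can be solved for $f_1$ and $f_2$ when $20\dot h^2\neq9h\ddot h$. So the central expansion of a generic smooth density can be reproduced through order $r^6$ by an exactly solvable one. Tolman VII reproduces it through order $r^2$.

\medskip
\textit{Solution V:} rational members of Solution IV

Let $n\ge3$ be an integer, put $u=1+x$, and take
\begin{equation}
F_n=(3n-5)+(3n-4)x+(n-1)x^2. \label{Fn}
\end{equation}
Equation \eqref{profile} becomes
\[
u\,[3(n-1)u-2]\,\ddot h+[14(n-1)u-2(n+1)]\,\dot h+6(n-1)h=0.
\]
The series $h=\sum_{i\ge3}a_iu^{-i}$ is a solution if
\[
(n-1)(3i+1)(i-2)\,a_{i+1}=-2i(n-i)\,a_i.
\]
It terminates at $i=n$, and gives the rational profile
\begin{equation}
H_n(x)=\frac1{u^3}\;{}_2F_1\Big(3-n,\,3;\,\frac{10}3;\,\frac{\eta}{u}\Big),\qquad \eta=\frac{2}{3(n-1)}. \label{Hn}
\end{equation}
Letting $x\to\infty$ in \eqref{c} shows that $c=-7(n-1)^2$. Hence
\[
4\omega^2=(3n-2)(n-2)+7(n-1)^2\varepsilon-\alpha.
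\]
The first two profiles are $H_3=u^{-3}$ and $H_4=(4+5x)/(5u^4)$. For $n=3$ the solution \eqref{sol} has
\begin{equation}
\begin{gathered}
\mu=\frac{3\varepsilon(1-x)}{(1+x)^4},\qquad Z=1-\frac{\varepsilon x}{(1+x)^3},\\
F=4+5x+2x^2,\qquad 4\omega^2=7+28\varepsilon-\alpha,
\end{gathered}\label{n3}
\end{equation}
and $\xi$ is an elliptic integral. A length scale is restored by replacing $H_n(x)$ and $F_n(x)$ with $H_n(bx)$ and $F_n(bx)$. To our knowledge Solutions IV and V are new, even for $\alpha=0$.

\section{The solvable rational profiles\label{sec:class}}

We now show that Solutions I--III and V exhaust the solvable rational profiles. By \emph{closed form} we mean Liouvillian: built from rational functions by finitely many algebraic operations, integrations and exponentiations. This includes all elementary functions and all quadratures of them.

Let $g(r)=r^2h$ be a real rational function which is finite at $r=0$. It need not be even. With $\sigma=1/\varepsilon$ and $\Delta=0$, equation \eqref{master} reads
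\begin{equation}
(\sigma-g)\Big(y''-\frac{y'}r\Big)-\frac{g'}2\Big(y'+\frac yr\Big)+\frac{g}{r^2}\,y=0. \label{E}
\end{equation}
We call the profile \emph{solvable} if \eqref{E} has a nonzero Liouvillian solution for uncountably many amplitudes, for instance for all amplitudes in an interval.

We use two standard facts about a second order linear equation with rational coefficients \cite{Kovacic,PS}.
\begin{itemize}
\item[(K1)] It has a nonzero Liouvillian solution if and only if it has a solution for which $y'/y$ is algebraic.
\item[(K2)] In that case its monodromy group either preserves a set of one or two lines in the solution space, or has image of order at most $60$ in $PGL_2(\mathbb C)$.
\end{itemize}

\subsection*{Local behaviour}

Suppose that $\sigma\ne g(0),g(\infty)$ and that the zeros of $\sigma-g$ are simple. Then \eqref{E} is Fuchsian, with the exponents below. At $0$ and at $\infty$ an exponent $s$ means $y\sim r^s$.
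\begin{center}
\begin{tabular}{ll}\hline
point & exponents\\ \hline
zero of $\sigma-g$ & $0,\ \frac12$\\
pole $r_0$ of $g$, of order $n$ & $0,\ 1+\frac n2$\\
$0$ or $\infty$, where $g$ has the finite value $\gamma$ & $1\pm\theta(\gamma)$, with $\theta(\gamma)^2=\frac{\sigma-2\gamma}{\sigma-\gamma}$\\
$\infty$, where $g$ grows like $r^N$, $N\ge1$ & roots of $s^2+(\frac N2-2)s+\frac N2-1$\\ \hline
\end{tabular}
\end{center}
For $N=1,2,3,4$ the roots in the last line are respectively
\[
\tfrac14(3\pm\sqrt{17}),\qquad 0\text{ and }1,\qquad \tfrac14(1\pm i\sqrt7),\qquad \pm i.
\]
For $N>4$ both have negative real part.

Expanding \eqref{E} at a pole $r_0$ shows that a holomorphic solution with $y(r_0)=1$ must satisfy
\begin{equation}
y'(r_0)=-\frac1{r_0},\qquad (n-2)\,y''(r_0)=\frac{2n}{r_0^2}. \label{jet}
\end{equation}
If $g=\sum g_dr^d$ near $0$ or near $\infty$, the left side of \eqref{E} maps $r^s$ to
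\begin{equation}
\sigma s(s-2)r^{s-2}+\sum_d g_d\Big[1-s(s-2)-\frac d2(s+1)\Big]r^{s+d-2}. \label{power}
\end{equation}
It follows that logarithms occur in three situations.
\begin{itemize}
\item[(a)] $g(0)=0$ and $g_1\ne0$. The series $1+g_1r/(2\sigma)+\cdots$ is obstructed at the next order by the term $g_1^2/(2\sigma)$.
\item[(b)] $g$ has a double pole $r_0$. Then \eqref{jet} cannot hold.
\item[(c)] $g(\infty)=0$ and $g_{-1}\neq0$. The series $r^2+5g_{-1}r/(2\sigma)+\cdots$ is obstructed at the next order by $15g_{-1}^2/(2\sigma)+4g_{-2}$. This vanishes for at most one $\sigma$.
\end{itemize}

\subsection*{Counting exponents}

Suppose that \eqref{E} is Fuchsian and has a nonzero Liouvillian solution. By (K2) the monodromy permutes finitely many lines, spanned by $y_1,\dots,y_q$. The product $Y=y_1\cdots y_q$ is multiplied by a constant along every loop. So $Y'/Y$ is rational, has only simple poles, and vanishes at infinity. Thus
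\begin{equation}
Y=\mathrm{const}\cdot\prod_a(r-a)^{e_a},\qquad e_\infty=\sum_ae_a, \label{count}
\end{equation}
where $Y\sim r^{e_\infty}$ at infinity. Each $y_i$ is an eigenvector of a power of every local monodromy, and is therefore free of logarithms. Hence at a singular point $e_a$ (or $e_\infty$) is a sum of $q$ local exponents. At an ordinary point it is a non-negative integer. This count, familiar from Kovacic's algorithm \cite{Kovacic}, already decides the case \eqref{CMdensity}, for each individual choice of the constants.

\begin{proposition}\label{prop:CM}
For the density \eqref{CMdensity} with $0\le j<1$, the perfect fluid equation has a nonzero Liouvillian solution if and only if $j\ell=0$. It has none for a polynomial density of degree greater than two in $r$, provided that $Z$ has only simple complex zeros.
\end{proposition}

\begin{proof}
The case $j\ell=0$ is covered by Solutions I and II. Otherwise take $\sigma=1$ and $g=j+kr^2/3+\ell r^4/5$. At $r=0$ we have $\theta^2=(1-2j)/(1-j)<1$, so both exponents have positive real part. The zeros of $Z$ are simple unless $Z=(1-j)(1-r^2/a^2)^2$. In that case $\pm a$ are still regular singular points, and their exponents satisfy $4(1-j)s^2+1=0$. So the real part of $\sum e_a$ is always positive. The exponents at infinity are $\pm i$, so $\mathrm{Re}\,e_\infty=0$. This contradicts \eqref{count}.

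In the second statement $N>4$ and $g(0)=0$. All $e_a$ are non-negative while $\mathrm{Re}\,e_\infty<0$, which again contradicts \eqref{count}.
\end{proof}

In particular, a quartic profile of Jiang and Yagi \cite{JY} that is not Tolman VII has a closed form solution for at most two central densities. Indeed $g$ is then a cubic in $x$, which has at most two critical values.

\subsection*{Classification}

Let the profile be solvable. We set aside $g=g_0+g_2r^2$, which is Solution II.

The coefficients of $g$ generate a countable field, so one of the admissible values of $\sigma$ is transcendental over that field. An automorphism of $\mathbb C$ fixing the field carries this value to any other transcendental one, and it preserves the criterion (K1). So \eqref{E} has a Liouvillian solution for all $\sigma$ outside a countable set. From now on $\sigma$ is real, sufficiently large, and outside a countable set which we enlarge as needed.

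\medskip
\textit{Step 1: the monodromy preserves a set of at most two lines.}

As $\sigma\to\infty$ the exponents at $0$ tend to $0$ and $2$, while those at the other finite points are non-negative. So \eqref{count} excludes $N>4$. By (K2) it is now enough to show that the projective monodromy group has more than $60$ elements.

Suppose first that $g$ is a polynomial. If $N=1,3$ or $4$, the exponent difference at infinity is not rational. If $N=2$ then $g_1\ne0$. In that case either $g_0\ne0$ and the exponent difference at $0$ is irrational, or (a) gives a logarithm. In each case the group is infinite. By (b) it is also infinite if $g$ has a double pole.

Now let $g\sim g_*(r-r_0)^{-n}$ with $n\ne2$. Put $r=r_0+\delta z$ with $\delta^n=g_*/\sigma$. As $\sigma\to\infty$, equation \eqref{E} tends to
\[
(1-z^{-n})\,y_{zz}+\tfrac n2z^{-n-1}y_z=0,
\]
locally uniformly away from $z=0$ and the $n$th roots of unity. We identify solutions with their initial data at a base point. The monodromy matrices along fixed loops in the $z$ plane then converge. The limit equation has the solutions
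\[
1\qquad\text{and}\qquad I(z)=\int_0^z(1-t^{-n})^{-1/2}\,dt.
\]
Some loop $T$ acts by $I\mapsto I+\tau$ with $\tau\ne0$. For $n=1$ a large circle gives $\tau=\pm\pi i$. For $n\geq3$ let $\zeta=e^{2\pi i/n}$. The loops round $1$ and $\zeta$, reached along rays, act by $I\mapsto2I(1)-I$ and $I\mapsto2I(\zeta)-I$. Here $I(\zeta)=-\zeta I(1)$ and $I(1)\ne0$, so their product has $\tau=\pm2(1+\zeta)I(1)\ne0$. Therefore none of $T,T^2,\dots,T^{60}$ is scalar for large $\sigma$. This completes the step.

Let $y_1,y_2$ span the invariant lines, with $y_1=y_2$ if there is only one. We apply \eqref{count} to $Y=y_1y_2$. At every finite point $a\ne0$, the number $e_a$ is a non-negative multiple of $\frac12$.

The limit above gives more. Each $y_i$ is an eigenvector of $T^2$, and the only eigenvectors of $T^2$ in the limit are the constants. So $Y$, suitably normalised, tends to $1$ in the variable $z$, and its multipliers along fixed loops tend to $1$. The multipliers round $r_0$, and round the $n$ zeros of $\sigma-g$ near $r_0$, are $\pm1$. They must then equal $1$. Hence
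\begin{equation}
\text{$e_a$ is an integer at each pole of order $n\ne2$ and at the zeros near it.} \label{integer}
\end{equation}

\medskip
\textit{Step 2: the exponents of $Y$ at $0$ and $\infty$.}

We claim that $e_0\in\{0,2,4\}$, and that $e_0=2$ if $g(0)\ne0$. The only alternative is $g(0)\ne0$ and $e_0=2\pm2\theta(g(0))$. For $\gamma\ne0$, $\theta(\gamma)$ is a non-constant algebraic function of $\sigma$ which is infinite only at $\sigma=\gamma$. Since $e_\infty-e_0\in\frac12\mathbb Z$, and $\sigma$ avoids a countable set, this alternative forces $g(\infty)=g(0)$ and $e_\infty=e_0$. Then $Y$ is a power of $r$. Also $y_1$ and $y_2$ are the same Frobenius solution at $0$, so $y_1=r^s$ with $s$ close to $0$ or $2$. By \eqref{power}, $g$ is then a constant plus a multiple of one power of $r$. Being finite at $0$ and $\infty$, it is constant, a case we have set aside.

So $e_\infty$ is a non-negative multiple of $\frac12$. The table of exponents leaves the following possibilities.
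\begin{center}
\begin{tabular}{c|cccccc}
 & $g(\infty)=0$ & $g(\infty)\ne0,\infty$ & $N=1$ & $N=2$ & $N=3$ & $N=4$\\ \hline
$e_\infty$ & $0,2,4$ & $2$ & $3/2$ & $0,1,2$ & $1/2$ & $0$
\end{tabular}
\end{center}
In particular $e_\infty\le4$.

\medskip
\textit{Step 3: the situations (a), (b) and (c) do not occur.}

Where there is a logarithm only one line of solutions is free of it. So $y_1=y_2$, and this solution has the subdominant exponent.

In (a) this gives $e_0=4$, so $y_1=r^2$ by \eqref{count}. Then \eqref{E} gives $g\propto r^{2/3}$, which is not rational. Hence $g(0)=0$ implies $g=O(r^2)$, and in that case \eqref{power} shows that every solution has $y'(0)=0$. Together with Step 2 this proves that, in all cases,
\begin{equation}
Y'(0)=0. \label{Y0}
\end{equation}
In (b) we get $e_{r_0}=4$, so $Y\propto(r-r_0)^4$, contrary to \eqref{Y0}. In (c) we get $e_\infty=0$, so $y_1$ is constant. Then \eqref{E} gives $g\propto r^2$, contrary to $g(\infty)=0$.

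\medskip
\textit{Step 4: $Y$ is a polynomial.}

Suppose that this fails for a sequence $\sigma\to\infty$. By \eqref{integer}, a non-integer $e_a$ can occur only at a zero of $\sigma-g$ which tends to infinity. Such zeros exist only if $N\ge1$, and then $e_\infty\le2$. So
\[
Y=P(r)\prod_a(1-r/a)^{e_a},
\]
where the product is over these large zeros and $P$ is a polynomial of degree at most one. By Step 2, $e_0=0$, and so $g=O(r^2)$ at the origin. By \eqref{Y0}, $P'(0)/P(0)=\sum e_a/a\to0$. Hence $Y'/Y\to0$ uniformly on bounded sets.

At a pole $r_0$ of $g$ we would then have $Y(r_0)\ne0$, and \eqref{jet} would give $Y'/Y=-2/r_0$. This is impossible, so $g$ is a polynomial. The case $N=2$ has been set aside, and $N=4$ makes $Y$ constant. For $N=3$ we get $Y\propto(1-r/a)^{1/2}$, contrary to \eqref{Y0}.

\medskip
\textit{Step 5: the profile satisfies \eqref{profile}.}

The polynomial $Y$ has degree $0$, $1$, $2$ or $4$, and no linear term. If the degree is $4$ then $g(\infty)=0$, and $g_{-1}=0$ by Step 3. By \eqref{power} each $y_i$ is then proportional to $r^2+O(1)$ at infinity, so $Y$ has no cubic term. Thus $Y=F(x)$, where $F$ is a nonzero polynomial of degree at most two.

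Substituting $F=y_1y_2$ in the definition of $J$, and using \eqref{master} with $\Delta=0$, gives
\[
J=-Z\,(y_1\dot y_2-y_2\dot y_1)^2.
\]
This is constant by Abel's formula. So $c$ is constant, and $h$ satisfies \eqref{profile}, possibly with complex $f_i$.

\medskip
\textit{Step 6: the rational solutions of \eqref{profile}.}

\textit{Case I:} $f_2=0$. Then $h$ is a quotient of two linear functions of $x$.

\textit{Case II:} $f_2\ne0$. The solutions of \eqref{profile} at infinity are series in $1/x$ with leading terms $x^{-3}$ and $x^{-2/3}$. Since $h$ is rational in $r$, it is a multiple of the first. It is therefore rational in $x$, with poles of total order at least three. These lie at zeros of $G$, and a pole at $x=0$ is at most simple.

At a double zero $x_1\ne0$ of $G$, the coefficient of $\dot h$ equals $2f_2x_1\ne0$. That term could not be cancelled at a pole. So $G$ has distinct zeros $x_1,x_2$. The exponents at $x_i$ are $0$ and
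\[
s_i=1-\frac{4f_1+14f_2x_i}{\dot G(x_i)},\qquad\text{with}\qquad s_1+s_2=2-\frac{14}3=-\frac83.
\]
At most one of $s_1,s_2$ is an integer. Thus $h$ has a single pole $x_1$, of some order $n\geq3$, and $x_1$ is real and nonzero. Rescale $x$ so that $x_1=-1$. The conditions $G(-1)=0$ and $s_1=-n$ read
\[
f_0-2f_1+3f_2=0,\qquad (n-1)f_1=(3n-4)f_2.
\]
So $F$ is a multiple of \eqref{Fn}, and $h$ is a multiple of \eqref{Hn}.

\medskip
Conversely, Theorem \ref{thm:sol} gives Liouvillian solutions for all the profiles found in Cases I and II. We have therefore proved the following.

\begin{theorem}\label{thm:class}
Let $r^2h$ be a real rational function of $r$ which is finite at $r=0$. The perfect fluid equation with mass function $m=\frac12\varepsilon r^3h$ has a nonzero closed form solution for uncountably many amplitudes $\varepsilon$ if and only if
\[
h=\frac{a_0+a_1r^2}{b_0+b_1r^2}\qquad\text{or}\qquad h=a_0H_n(br^2),\quad n=3,4,5,\dots,
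\]
with real constants, $b\ne0$, and $H_n$ given by \eqref{Hn}. For these profiles Theorem \ref{thm:sol} gives a closed form solution for every amplitude and every value of the anisotropy parameter.
\end{theorem}

\section{Physical conditions and analysis\label{sec:phys}}

We extend the tests of Delgaty and Lake \cite{DL} to both pressures. A sphere is called \emph{acceptable} if it is regular on $0\le r\le R$, matches the Schwarzschild exterior, and satisfies the following for $r<R$:
\begin{itemize}
\item[(i)] $0<p_r<\mu$ and $0<p_\perp<\mu$;
\item[(ii)] $\mu$, $p_r$ and $p_\perp$ are strictly decreasing;
\item[(iii)] $dp_r/d\mu<1$ and $dp_\perp/d\mu<1$.
\end{itemize}
By (ii) both pressures are functions of $\mu$, so each such star has barotropic equations of state, given parametrically by \eqref{sol}. By \eqref{solp}, $p_r$ is unbounded near a zero of $w$. So the condition $w>0$ follows from a bound on $p_r$.

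\subsection*{The case $n=3$}

Consider \eqref{n3} with
\begin{equation}
0<\varepsilon\le4,\qquad 0<X\le1,\qquad
0\le\alpha\le\alpha_*=\frac{3\varepsilon^2(1-X)F(X)^2}{8(1+X)^7}. \label{range}
\end{equation}
Since $x/u^3\le4/27$, we have $Z\ge11/27$. The density decreases, because $-\dot\mu=3\varepsilon(5-3x)/u^5$. The function $F/u^2=2+u^{-1}+u^{-2}$ decreases, so $(1-x)F^2/u^7$ decreases strictly. Hence, for $p\ge0$ and $x<X$,
\begin{equation}
A(x,p)\ge\frac{\varepsilon h\mu}{4}=\frac{3\varepsilon^2(1-x)}{4u^7}>\frac{2\alpha}{F^2}. \label{lower}
\end{equation}
Equation \eqref{TOV} is $\dot p_r=-A+\alpha/F^2$. Integrating inwards from $p_r(X)=0$, we see from \eqref{lower} that $p_r>0$ for as long as the solution exists.

For an upper bound we use the comparison function
\[
\bar p=\frac{2\mu}{3u^3}=\frac{2\varepsilon(1-x)}{u^7},\qquad -\dot{\bar p}=\frac{\varepsilon(16-12x)}{u^8}.
\]
The quantity $A(x,\bar p)/\varepsilon$ increases with $\varepsilon$. Evaluating it at $\varepsilon=4$ gives
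\begin{equation}
A(x,\bar p)\le\frac{\varepsilon U}{u^8V}, \label{upper}
\end{equation}
where
\begin{align*}
U&=(1-x)(3u^3+2)(u^4+2-2x)\\
&=15+22x+38x^2+26x^3-38x^5-42x^6-18x^7-3x^8,\\
V&=u^3(u^3-4x)=1+2x+3x^2+8x^3+11x^4+6x^5+x^6.
\end{align*}
On $[0,1]$ we have
\begin{align*}
(16-12x)V-U&=1-2x-14x^2+66x^3+80x^4+2x^5-14x^6+6x^7+3x^8\\
&\ge(1-4x)^2(1+4x)+2x>0.
\end{align*}
So $A(x,\bar p)<-\dot{\bar p}$, and $\bar p-p_r$ has negative derivative wherever it vanishes. It is non-negative at $X$. Therefore $p_r$ exists on $[0,X]$, and
\[
0<p_r<\bar p\le\tfrac23\mu\qquad(0\le x<X).
\]
By \eqref{lower} we also have $0\le\Delta\le\varepsilon xh\mu/8\le2\mu/27$. This proves (i).

The pressure gradients are
\[
-\dot p_r=A-\frac{\alpha}{F^2},\qquad -\dot p_\perp=A-\frac{2\alpha}{F^2}\cdot\frac{4-2x^2}{F}.
\]
Since $0<4-2x^2\le F$, it follows from \eqref{lower} that both lie in $(0,A]$. This proves (ii). Finally, on $[0,1]$ we have $U\le15V$ and $u^3(5-3x)\ge(1+3x)(5-3x)\ge5$. So \eqref{upper} gives
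\[
\frac{A(x,p_r)}{-\dot\mu}<\frac{U}{3u^3(5-3x)V}\le1\qquad(x<X),
\]
which proves (iii).

\subsection*{Arbitrary $n$}

Write $\mu=\varepsilon\rho$, with $\rho=h(3-2\varphi)$ and $\varphi=-x\dot h/h$. By Euler's integral, $h=H_n$ is a positive multiple of
\[
\int_0^1s^2(1-s)^{-2/3}\,\frac{(u-\eta s)^{n-3}}{u^n}\,ds.
\]
So for $x\ge0$ we have $h>0$, and $-\dot h/h$ is a weighted mean of
\[
\frac3u-\frac{(n-3)\eta s}{u(u-\eta s)}.
\]
Since $(n-3)\eta/(1-\eta)<2/3$, it follows that $7/(3u)<-\dot h/h\le3/u$. Thus $\varphi<3/2$ for $x<1$, while $\varphi(2)>14/9>3/2$. The density therefore has a first zero $X_n\in[1,2)$.

Eliminating $\ddot h$ by \eqref{profile} gives
\[
\frac{xG\dot\rho}{h}=-(5f_0+2f_1x-13f_2x^2)\,\varphi-12f_2x^2.
\]
Let $0<x\le X_n$, so that $0<\varphi\le3/2$. The right side is affine in $\varphi$ and is negative at $\varphi=0$. At $\varphi=3/2$ it equals
\[
-\tfrac32(5f_0+2f_1x-5f_2x^2)\le-\tfrac{15}2f_2(2+x-x^2)<0,
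\]
because $f_0\ge2f_2$ and $2f_1\ge5f_2$ in \eqref{Fn}. Also $\dot\rho(0)=5\dot h(0)<0$. Hence $\dot\rho<0$ on the whole of $[0,X_n]$.

Take $\alpha=0$ and $X=X_n$. By \eqref{TOV}, the function $Q=p_r/\varepsilon$ satisfies
\[
\dot Q=-\varepsilon\,\frac{(\rho+Q)(h+Q)}{4Z},\qquad Q(X_n)=0.
\]
For small $\varepsilon>0$ the solution exists on $[0,X_n]$. It is positive and decreasing for $x<X_n$, and $\dot Q=O(\varepsilon)$ uniformly. So $dp_r/d\mu=\dot Q/\dot\rho<1$. Integrating this from the surface gives $p_r<\mu$.

We collect the results of this section.

\begin{theorem}\label{thm:phys}
The solution \eqref{n3} is acceptable throughout the range \eqref{range}, and has $2M/R=\varepsilon X/(1+X)^3$. In particular, $X=1$ gives acceptable perfect fluid stars with
\[
\mu=\mu_0\,\frac{1-r^2/R^2}{(1+r^2/R^2)^4}
\]
for all $0<M/R\le1/4$. For every $n\ge3$ and all sufficiently small $\varepsilon>0$, the profile $H_n$ gives an acceptable perfect fluid star whose density and pressure both vanish at the surface.
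\end{theorem}

\section{Discussion\label{sec:disc}}

Table \ref{table} evaluates the compactness and the surface redshift $z=(1-2M/R)^{-1/2}-1$ for several of the stars \eqref{n3}. Here $\mu_s/\mu_0$ is the ratio of surface to central density, and the masses are for $R=10$ km. The last line reaches the largest values tabulated by Chaisi and Maharaj \cite{CM}, namely $z=0.566$ and $M=2.00M_\odot$. Each of the present stars has a regular centre and subluminal sound speeds, and those with $X<1$ pass continuously to a perfect fluid as $\alpha\to0$.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$X$ & $\varepsilon$ & $\mu_s/\mu_0$ & $\alpha_*$ & $2M/R$ & $z$ & $M/M_\odot$\\ \hline
1 & 2 & 0 & 0 & $1/4$ & 0.155 & 0.85\\
1 & 3 & 0 & 0 & $3/8$ & 0.265 & 1.27\\
1 & 4 & 0 & 0 & $1/2$ & 0.414 & 1.69\\ \hline
$1/2$ & 2 & $8/81$ & 2.15 & $8/27$ & 0.192 & 1.00\\
$1/2$ & 3 & $8/81$ & 4.84 & $4/9$ & 0.342 & 1.50\\
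$1/2$ & 4 & $8/81$ & 8.60 & $16/27$ & 0.567 & 2.01\\ \hline
\end{tabular}
\caption{\label{table}Redshifts and masses for acceptable stars with $n=3$}
\end{center}
\end{table}

Exact stars whose density and pressure both vanish at the surface are rare. Lattimer and Prakash \cite{LP} list three: Tolman VII, Buchdahl's gaseous sphere and Nariai IV. Solution V adds an infinite sequence, and Theorem \ref{thm:class} shows that there are no further solvable rational profiles. Proposition \ref{prop:CM} shows that, when $0<j<1$ and $\ell\neq0$, no method can give the density \eqref{CMdensity} an isotropic limit in closed form.

Theorem \ref{thm:class} concerns rational mass functions that are solvable over a range of amplitudes. Other rational profiles may have closed form solutions at a countable set of amplitudes, and Solution IV shows that non-rational solvable profiles exist. The range \eqref{range} is sufficient for acceptability and is not claimed to be the largest possible. We have not examined the stability of the new stars.

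\end{document}
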